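\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{Splitting a co-H-space at a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$--local form of the Ganea conjecture on co-H-spaces, proposed by Iwase, is shown to be false at every prime. It becomes true after passing to a finite cover. When the higher Betti numbers are at most one, we determine which simply connected quotients admit counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

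In \cite{Ga2}, Ganea asked whether every co-H-space $X$ has a splitting
\[
X\simeq B\vee Y
\]
in which $B$ is a wedge of circles and $Y$ is simply connected. A space with such a splitting is called \emph{standard}. The fundamental group of a co-H-space is free (Eilenberg and Ganea \cite{EG}), so there is always a map $B\to X$ inducing an isomorphism on $\pi_1$, and the only candidate for $Y$ is its cofiber $X/B$.

Berstein and Dror \cite{BD} and Hilton, Mislin and Roitberg \cite{HMR} obtained the splitting under additional conditions on the comultiplication. Henn \cite{He} obtained it after rationalizing the universal cover. Iwase \cite{I} then constructed finite co-H-spaces which are not standard.

Iwase's examples depend on the interaction of two primes. Let $X_{(p)}$ be the \emph{almost $p$--localization} of $X$, which keeps the fundamental group and localizes the universal cover. We say that $X$ is \emph{standard at $p$} if $X_{(p)}$ is standard. The examples in \cite{I} are standard at every prime, and Iwase conjectured that the same holds for all co-H-spaces. The strongest result we know in this direction is due to Hubbuck and Iwase \cite{HI}: a finite co-H-space splits after almost $p$--completion.

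We will show that completion cannot be replaced by localization.

\begin{theorem}\label{thmA}
For each prime $p$ there are co-H-spaces
\[
(S^1\vee S^n)\cup e^{m+1}
\]
which are not standard at $p$. For suitable fixed $n$ and $m$, their almost $p$--localizations represent infinitely many homotopy types.
\end{theorem}

This is proved as Theorem \ref{thm3}. The failure is governed by the degrees of the self maps of $X/B$.

\begin{theorem}\label{thmB}
Let $Y$ be a simply connected finite co-H-space whose Betti numbers are at most one. The following are equivalent.

{\rm(a)} Every finite co-H-space $X$ with $X/B\simeq Y$ is standard at $p$.

{\rm(b)} For each $i>0$ there is a self map of $Y_{(p)}$ which induces multiplication by $p$ on $H_i(Y;\Q)$ and zero on the other reduced rational homology groups.
\end{theorem}

For example, $Y=\Sigma\CP^n$ satisfies these conditions if and only if $n<2p$. Our last theorem shows that the conjecture holds up to finite index, with no restriction on the homology.

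\begin{theorem}\label{thmC}
Every finite co-H-space has a finite regular cover which is standard at every prime.
\end{theorem}

Theorem \ref{thmB} follows from Propositions \ref{suff} and \ref{nec}. Theorem \ref{thmC} is proved in Section \ref{covers}, where we also show that its integral analogue is false. The facts we need about group rings of free groups are in the Appendix.

Spaces are based, connected and of the homotopy type of CW complexes. Homology is integral unless coefficients are shown, and homomorphisms of graded modules preserve degree. We write $R=\Z_{(p)}$. If $M$ is a module, $\ol M$ is its quotient by the $\Z$--torsion submodule, and a bar over a homomorphism denotes the induced map of these quotients.

\section{Realizable homomorphisms}

Let $Z$ be a space whose fundamental group $F$ is free. Put $B=K(F,1)$, let $\wt Z$ be the universal cover, and define a graded $\Z F$--module
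\[
M(Z)=\wt H_*(\wt Z).
\]
A map which induces isomorphisms on $\pi_1$ and on $M$ is a homotopy equivalence. If $Y$ is simply connected, the universal cover of $B\vee Y$ is equivalent to $\bigvee_F Y$, so
\[
M(B\vee Y)=\Z F\otimes\wt H_*(Y).
\]

The space $Z_{(p)}$ is the fiberwise localization of $Z\to B$ (Bousfield and Kan \cite{BK}). Thus $M(Z_{(p)})=M(Z)\otimes R$, the construction commutes with passage to covers, and
\[
(B\vee Y)_{(p)}\simeq B\vee Y_{(p)},\qquad Z_{(p)}/B\simeq (Z/B)_{(p)}.
\]
Covers of standard spaces are standard. If $Z$ is standard, there is an equivalence $Z\simeq B\vee Z/B$ inducing the identity of $F$, since every automorphism of $F$ is induced by a self equivalence of $B$.

Now let $Y$ be a simply connected co-H-space and put $H=\wt H_*(Y)$. A homomorphism $H\to M(Z)$ is \emph{realizable} if it is induced by a map $Y\to\wt Z$. A homomorphism $\Z F\otimes H\to M(Z)$ is \emph{realizable} if its restriction to each summand $g\otimes H$ is.

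\begin{lemma}\label{sum}
The realizable homomorphisms $H\to M(Z)$ form a $\Z F$--submodule of $\operatorname{Hom}(H,M(Z))$.
\end{lemma}

\begin{proof}
The comultiplication $\nu$ induces the diagonal on $H$, so it realizes sums. The map $(i_1,\nu)\colon Y\vee Y\to Y\vee Y$ induces $(x,y)\mapsto(x+y,y)$ and is therefore an equivalence. One component of its inverse induces $-1$ on $H$. The action of $F$ is realized by covering transformations.
\end{proof}

\begin{lemma}\label{iso}
Let $Z'$ be the cover of $Z$ corresponding to a subgroup $F'\subset F$. If there is a realizable isomorphism $\Phi\colon\Z F\otimes H\to M(Z)$ of $\Z F'$--modules, then
\[
Z'\simeq K(F',1)\vee\bigvee_{F'\backslash F}Y.
\]
\end{lemma}

\begin{proof}
For each $g$ in a set of coset representatives, realize the restriction of $\Phi$ to $g\otimes H$ by a based map $Y\to\wt Z$, and project it to $Z'$. Together with $K(F',1)\to Z'$, these give a map from the wedge to $Z'$. It induces the identity on $\pi_1$ and $\Phi$ on $M$.
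\end{proof}

Suppose next that $Y$ is the $p$--localization of a simply connected finite co-H-space. Let $E(Y)=\prod_i\End(H_i)$, and let $\Lambda(Y)\subset E(Y)$ consist of the endomorphisms induced by self maps of $Y$. We identify the group ring $E(Y)F$ with the ring of $RF$--endomorphisms of $M(B\vee Y)=RF\otimes H$ by the rule
\[
(\lambda g)(h\otimes x)=hg^{-1}\otimes\lambda x.
\]

\begin{lemma}\label{ring}
$\Lambda(Y)$ is an $R$--subalgebra of finite index in $E(Y)$. The endomorphisms of $M(B\vee Y)$ induced by self maps of $B\vee Y$ which are the identity on $F$ are exactly the elements of $\Lambda(Y)F$.
\end{lemma}

\begin{proof}
By Lemma \ref{sum}, $\Lambda(Y)$ is a subring. A map inducing multiplication by an integer prime to $p$ is an equivalence, so $\Lambda(Y)$ is an $R$--algebra.

Write $Y=(Y_0)_{(p)}$ with $Y_0$ a finite co-H-space. Rationally $Y_0$ is a wedge of spheres (Berstein \cite{Be}). The rational sphere is a telescope of spheres, and a map from $Y_0$ to it lands in a finite stage. Consequently the composites $Y_0\to S^i\to Y_0$ span $E(Y)\otimes\Q$, and the index is finite.

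Given a self map of $B\vee Y$, lift its restriction to $Y$ to the universal cover $\bigvee_FY$ and project to the summands. This shows that the coefficients of the induced endomorphism lie in $\Lambda(Y)$. The converse follows from Lemma \ref{sum}.
\end{proof}

\section{Construction of $X_u$}\label{examples}

Let $n<m\le 2n-2$ and let $\alpha\in\pi_m(S^n)$ have order $d$. Then $\alpha$ is a suspension, and so is its cofiber $C_\alpha$. In this range
\[
\pi_m(S^1\vee S^n)=\Z[t^{\pm1}]\otimes\pi^s_{m-n},
\]
where $t$ generates the fundamental group. For $u\in(\Z/d)[t^{\pm1}]$ define
\[
X_u=(S^1\vee S^n)\cup_{u\otimes\alpha}e^{m+1}.
\]
In particular $X_1=S^1\vee C_\alpha$. Iwase's examples \cite{I} also have this shape. The next lemma is the usual argument for non-cancellation of wedges (see Hilton \cite{Hi}).

\begin{lemma}\label{coH}
If $u$ is a unit of $(\Z/d)[t^{\pm1}]$, then $X_u$ is a co-H-space.
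\end{lemma}

\begin{proof}
Attach cells to $S^1\vee S^n$ along both $u\otimes\alpha$ and $1\otimes\alpha$. These classes generate the same $\Z[t^{\pm1}]$--module, so either attaching map becomes null once the other cell is present. Hence
\[
X_u\vee S^{m+1}\simeq X_1\vee S^{m+1}.
\]
The right side is a suspension, and $X_u$ is a retract of it.
\end{proof}

The module $M(X_u)$ is free of rank one over $\Z[t^{\pm1}]$ in degrees $n$ and $m+1$, and vanishes elsewhere. The Atiyah--Hirzebruch spectral sequence for the stable homotopy of $\wt X_u$ has a differential
\begin{equation}\label{diff}
\partial\colon M_{m+1}(X_u)\longrightarrow M_n(X_u)\otimes\pi^s_{m-n},\qquad \partial(1)=u\otimes\alpha.
\end{equation}
It is natural for maps of universal covers, both integrally and after localization.

Now take $d=p^2$. There is a stable class of this order in the $3$--stem if $p=2$, and in the image of $J$ in the stem $2p(p-1)-1$ if $p$ is odd (Adams \cite{A}). Put
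\[
u_k=1+p(t^k-1),\qquad k\ge0.
\]
This is a unit of $(\Z/p^2)[t^{\pm1}]$, with inverse $1-p(t^k-1)$.

\begin{theorem}\label{thm3}
The almost $p$--localizations of the co-H-spaces $X_{u_k}$ are pairwise inequivalent, and $X_{u_k}$ is not standard at $p$ if $k>0$.
\end{theorem}

\begin{proof}
An equivalence $(X_{u_k})_{(p)}\to(X_{u_l})_{(p)}$ sends $t$ to $t^{\epsilon}$ with $\epsilon=\pm1$. On $M_n$ and on $M_{m+1}$ it induces this substitution followed by multiplication by a unit of $R[t^{\pm1}]$. Since $R$ is a domain, these units are monomials. Naturality of \eqref{diff} gives
\[
u_l(t)\equiv c\,t^j\,u_k(t^{\epsilon})\pmod{p^2}
\]
for some $c\in R^\times$ and $j\in\Z$. The difference between the highest and lowest exponents is $l$ on the left and $k$ on the right. Hence $k=l$.

Since $u_k(1)=1$, we have $X_{u_k}/S^1\simeq C_\alpha$. If $X_{u_k}$ were standard at $p$, its localization would therefore be equivalent to that of $S^1\vee C_\alpha=X_{u_0}$. This forces $k=0$.
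\end{proof}

The inverse of $u_k$ exists as a $p$--adically convergent series, which is why these examples are consistent with \cite{HI}.

\section{Comparison of $X$ with $B\vee X/B$}\label{compare}

In this section $X$ is any finite co-H-space, with fundamental group $F$.

\begin{lemma}\label{dom}
There are a simply connected finite suspension $K$ and maps
\[
X\stackrel{s}{\longrightarrow}B\vee K\stackrel{r}{\longrightarrow}X
\]
inducing the identity on $F$, with $rs\simeq1$. The space $X/B$ is a homotopy retract of $K$.
\end{lemma}

\begin{proof}
The evaluation $\Sigma\Omega X\to X$ has a homotopy section (Ganea \cite{Ga1}). Since $X$ is finite, the section factors through the suspension of a finite, possibly disconnected, complex. This suspension is equivalent to $B_1\vee K$, where $B_1$ is a wedge of circles and $K$ is the wedge of the suspensions of the components. The map $B_1\to X$ factors through $B$, and we obtain $r$ and $s$.

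Collapsing $B$ gives maps $r_0\colon K\to X/B$ and $s_0\colon X/B\to K$. They agree with $r$ and $s$ in homology in degrees at least $2$. Thus $r_0s_0$ induces the identity in homology and is an equivalence.
\end{proof}

In particular $X/B$ is a simply connected finite co-H-space. For the rest of the section we write
\[
Y=(X/B)_{(p)},\qquad H=\wt H_*(Y),\qquad M=M(X_{(p)}).
\]
Part (c) of the following proposition is essentially the theorem of Hubbuck and Iwase \cite{HI}. We include a proof because we need it together with (a) and (b).

\begin{proposition}\label{approx}
{\rm(a)} There is an $N\ge1$ such that $p^N\phi$ is realizable for every homomorphism $\phi\colon H\to M$.

{\rm(b)} Each $\ol M_i$ is a finitely generated free $RF$--module.

{\rm(c)} There is a realizable $RF$--homomorphism $a\colon RF\otimes H\to M$ which is an isomorphism on torsion submodules and for which $\ol a$ is an isomorphism mod $p$.
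\end{proposition}

\begin{proof}
Put $V=\wt H_*(K_{(p)})$, $E=E(K_{(p)})$ and $\Lambda=\Lambda(K_{(p)})$. Choose $N\ge1$ so that $p^N$ annihilates the torsion of $V$ and the ideal $I=p^NE$ lies in $\Lambda$.

By Lemma \ref{ring}, $sr$ induces an idempotent $e\in\Lambda F$, and $s$ identifies $M$ with $e(RF\otimes V)$. The image of $e$ under the augmentation $\Lambda F\to\Lambda$ is the idempotent $e_0=(s_0r_0)_*$, and $s_0$ identifies $H$ with $e_0V$. Under these identifications each element of $e(\Lambda F)e_0$ gives a realizable homomorphism $RF\otimes H\to M$. Indeed, we may realize it by a self map of $B\vee K_{(p)}$ and compose with $1\vee s_0$ and $r$.

The $RF$--linear extension of any $\phi\colon H\to M$ is an element of $e(EF)e_0$. Multiplying by $p^N$ puts it in $e(\Lambda F)e_0$, which proves (a). The module $\ol M_i=e(RF\otimes\ol V_i)$ is finitely generated and projective, so (b) follows from Theorem \ref{known}(a).

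The ring $\Lambda/I$ is finite. By Lemma \ref{finite} there are $a\in e(\Lambda F)e_0$ and $b\in e_0(\Lambda F)e$ with
\[
ba\equiv e_0,\qquad ab\equiv e\pmod{IF}.
\]
The ideal $IF$ acts as zero on the torsion of $RF\otimes V$ and on $RF\otimes\ol V/p$. Hence $a$ and $b$ induce inverse isomorphisms on the corresponding summands of both modules. This proves (c).
\end{proof}

The next lemma reduces the splitting problem to a problem about matrices. It is a form of Milnor's patching argument \cite[\S2]{Mi}.

\begin{lemma}\label{correct}
Let $N$ be as in Proposition \ref{approx}(a). Let $a\colon RF\otimes H\to M$ be a realizable $RF$--homomorphism which is an isomorphism on torsion submodules. Suppose that for some subgroup $F'\subset F$ there is an $RF'$--isomorphism
\[
v\colon RF\otimes\ol H\to\ol M,\qquad v\equiv\ol a\pmod{p^N}.
\]
Then the cover of $X$ corresponding to $F'$ is standard at $p$.
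\end{lemma}

\begin{proof}
Write $v-\ol a=p^N\psi$. The map $\psi$ is $RF'$--linear because $\ol M$ is torsion free. Since $RF\otimes\ol H$ is free over $RF'$, we can lift $\psi$ to $M$. Composing with the projection gives an $RF'$--homomorphism $\phi\colon RF\otimes H\to M$ which vanishes on torsion and satisfies $\ol\phi=\psi$.

By Proposition \ref{approx}(a) and Lemma \ref{sum}, $a+p^N\phi$ is realizable. It agrees with $a$ on torsion and induces $v$ modulo torsion, so it is an isomorphism. Now apply Lemma \ref{iso}.
\end{proof}

\section{The ring of degrees}

Let $Y$ be the $p$--localization of a simply connected finite co-H-space. Put
\[
\Gamma(Y)=\prod_{i>0}\End\bigl(\ol{H_i(Y)}\bigr)
\]
and let $D(Y)\subset\Gamma(Y)$ be the image of $\Lambda(Y)$. When the Betti numbers are at most one, $\Gamma(Y)$ is a product of copies of $R$, and condition (b) of Theorem \ref{thmB} says that $p\Gamma\subset D$. This inclusion is sufficient for arbitrary Betti numbers.

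\begin{proposition}\label{suff}
Let $X$ be a finite co-H-space and $Y=(X/B)_{(p)}$. If $p\Gamma(Y)\subset D(Y)$, then $X$ is standard at $p$.
\end{proposition}

\begin{proof}
Write $\Lambda$, $D$ and $\Gamma$ for the rings attached to $Y$, and take $N$ and $a$ from Proposition \ref{approx}. By Proposition \ref{lift}(a), applied in each degree, there is an $RF$--isomorphism $v\equiv\ol a\pmod p$. Then $v^{-1}\ol a\in1+p\Gamma F$. A finite geometric series gives $\delta\in p\Gamma F$ with
\[
\ol a\,(1+\delta)\equiv v\pmod{p^N}.
\]

The ideal $p\Gamma$ of $D$ has square contained in $pD$, so it lies in the Jacobson radical of $D$. Since $\Lambda/\rad\Lambda$ is semisimple, $\rad\Lambda$ maps onto $\rad D$. We may therefore lift $\delta$ to $\delta'\in(\rad\Lambda)F$. The torsion of $H$ is finite, so it is annihilated by a power of $\rad\Lambda$. Thus $1+\delta'$ is an automorphism of the torsion of $RF\otimes H$.

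By Lemma \ref{ring}, $a(1+\delta')$ is realizable. It satisfies the hypotheses of Lemma \ref{correct} with $F'=F$.
\end{proof}

\begin{proposition}\label{nec}
Let $Y$ be a simply connected finite co-H-space with Betti numbers at most one. If condition {\rm(b)} of Theorem \ref{thmB} fails, there is a finite co-H-space $X$ with $\pi_1(X)=\Z$ and $X/S^1\simeq Y$ which is not standard at $p$.
\end{proposition}

\begin{proof}
Suppose the condition fails in degree $i$. Then $H_i(Y;\Q)\ne0$. As in the proof of Lemma \ref{ring}, there are maps
\[
S^i\stackrel{j}{\longrightarrow}Y\stackrel{q}{\longrightarrow}S^i
\]
whose composite has degree $d\neq0$. Let $c$ be the product of the distinct primes dividing $pd$. Put $A=\Z[t^{\pm1}]$ and
\[
u=1+c(t-1).
\]
Since $c$ is nilpotent mod $d$, there are $v,w\in A$ with $uv+dw=1$.

Let $W=S^1\vee Y\vee S^i$, so that $M(W)=(A\otimes\wt H_*(Y))\oplus Az$, where $z$ is the class of $S^i$. Define $A$--homomorphisms $\sigma\colon Az\to M(W)$ and $\rho\colon M(W)\to Az$ by
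\[
\sigma(z)=j_*z-uz,\qquad \rho(z)=-vz,\qquad \rho(x)=w\,q_*x\quad(x\in\wt H_*(Y)).
\]
Then $\rho\sigma=1$. The class $\sigma(z)$ is spherical by Lemma \ref{sum}. Attach an $(i+1)$--cell to $W$ along a representative and call the result $X$. We obtain an exact sequence
\[
0\longrightarrow Az\stackrel{\sigma}{\longrightarrow}M(W)\stackrel{\pi}{\longrightarrow}M(X)\longrightarrow0
\]
which is split by $\rho$. Hence
\[
(\pi,\rho)\colon M(W)\longrightarrow M(X)\oplus Az=M(X\vee S^i)
\]
is an isomorphism. It is realizable by Lemma \ref{sum}, so $X\vee S^i\simeq W$ by Lemma \ref{iso}. Thus $X$ is a co-H-space. Since $u(1)=1$, the inclusion $Y\to X/S^1$ is a homology isomorphism, and hence an equivalence.

Consider the inclusion $\iota\colon S^1\vee Y\to X$. It is an isomorphism on $M_k$ for $k\ne i$. Let $y$ generate $\ol{H_i(Y)}$ and write $j_*z=d_1y$ modulo torsion. Then $d_1$ divides $d$, so $d_1$ and $u$ generate the unit ideal of $A$. Consequently
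\[
\ol M_i(X)=(Ay\oplus Az)/(d_1y-uz)\cong A,\qquad y\mapsto u,\quad z\mapsto d_1,
\]
and $\iota$ induces multiplication by $u$ on $\ol M_i$.

Suppose that $X$ is standard at $p$. Choose an equivalence $f\colon X_{(p)}\to S^1\vee Y_{(p)}$ inducing the identity on $\pi_1$. On each nonzero $\ol M_k$, the self map $f\iota_{(p)}$ acts as multiplication by
\[
c_kt^{n_k}\quad(k\ne i),\qquad c_it^{n_i}\bigl((1-c)+ct\bigr)\quad(k=i),
\]
where $c_k\in R^\times$ and $n_k\in\Z$. By Lemma \ref{ring}, this family is an element of $D(Y_{(p)})[t^{\pm1}]$. Let $\lambda$ and $\mu$ be its coefficients of $t^{n_i}$ and $t^{n_i+1}$. In each degree $k\ne i$, at least one of $\lambda$ and $\mu$ vanishes. In degree $i$ their product is $c_i^2c(1-c)$, which is $p$ times a unit. A unit multiple of $\lambda\mu\in D(Y_{(p)})$ therefore verifies condition (b) in degree $i$. This is a contradiction.
\end{proof}

Theorem \ref{thmB} follows. We apply it to projective spaces, using the description of their stable self maps which goes back to McGibbon \cite{Mc}.

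\begin{corollary}
Every finite co-H-space $X$ with $X/B\simeq\Sigma\CP^n$ is standard at $p$ if and only if $n<2p$.
\end{corollary}

\begin{proof}
Here $\Gamma=R^n$. The self maps of $\CP^n$ show that $D$ contains $(k,k^2,\dots,k^n)$ for every integer $k$. These vectors span $D$. To see this, note that the Chern character identifies $\wt K^0(\CP^n)\otimes R$ with the $R$--span of the classes $e^{kx}-1$, and a stable self map with degrees $(a_1,\dots,a_n)$ sends $e^x-1$ to $\sum a_ix^i/i!$.

The dual lattice $D^*$ thus consists of the rational polynomials in $w$ of degree at most $n$, without constant term, which take values in $R$ on $\Z$. It has basis $\binom wi$ for $1\le i\le n$. The inclusion $p\Gamma\subset D$ is equivalent to $pD^*\subset R[w]$. This holds exactly when $p^2$ does not divide $n!$, that is, when $n<2p$.
\end{proof}

\section{Finite covers}\label{covers}

\begin{proof}[Proof of Theorem \ref{thmC}]
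Let $X$ be a finite co-H-space. The composites $X/B\to S^i\to X/B$ generate a subgroup of finite index in $\prod_{i>0}\End\bigl(\ol{H_i(X/B)}\bigr)$. Hence $D=\Gamma$ at all but finitely many primes. By Proposition \ref{suff}, $X$ and all of its covers are standard at those primes.

Let $p$ be one of the remaining primes, and take $N$ and $a$ from Proposition \ref{approx}. Apply Proposition \ref{lift}(b) to $\ol a$ in each of the finitely many nonzero degrees, and intersect the resulting subgroups. This gives a subgroup of finite index in $F$ over which $\ol a$ is congruent mod $p^N$ to an isomorphism. By Lemma \ref{correct}, the corresponding cover is standard at $p$.

Finally, choose a normal subgroup of finite index in $F$ contained in the subgroups obtained for all the remaining primes. Its cover is standard at every prime.
\end{proof}

Localization cannot be omitted from Theorem \ref{thmC}. An example of Iwase's type, which mixes two primes, persists in every finite cover.

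\begin{proposition}
In the notation of Section \ref{examples}, let $\alpha$ have order $6$ and let $u=3+4t$. Then $X_u$ is a co-H-space, and no finite cover of $X_u$ is standard.
\end{proposition}

\begin{proof}
We have $u\equiv1\pmod2$ and $u\equiv t\pmod3$. So $u$ is a unit mod $6$, and Lemma \ref{coH} applies.

For the $k$--fold cover, $M_n$ and $M_{m+1}$ are free of rank $k$ over $\Z[t^{\pm k}]$. The differential \eqref{diff} takes values in $M_n\otimes\langle\alpha\rangle$, so it is a matrix over $(\Z/6)[t^{\pm k}]$. In the bases $1,t,\dots,t^{k-1}$, its determinant is $1$ mod $2$ and $\pm t^k$ mod $3$. A change of bases multiplies the determinant by $\pm t^{kj}$ for some $j$, so it is never constant. If the cover were standard, the matrix would have constant entries in suitable bases.
\end{proof}

\appendix
\section{Group rings of free groups}

Throughout the Appendix, $F$ is a finitely generated free group. We quote two results and then prove the two statements used above.

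\begin{theorem}\label{known}
{\rm(a) (Bass \cite{Ba})} If $k$ is a principal ideal domain or a field, every finitely generated projective $kF$--module is free.

{\rm(b) (Cohn \cite{C1,C2})} If $k$ is a field, every invertible matrix over $kF$ is a product of elementary matrices and invertible diagonal matrices.
\end{theorem}

\begin{lemma}\label{finite}
Let $S$ be a finite ring, $e\in SF$ an idempotent, and $e_0\in S$ its augmentation. There are $a\in e(SF)e_0$ and $b\in e_0(SF)e$ with $ba=e_0$ and $ab=e$.
\end{lemma}

\begin{proof}
The assertion is that the projective right modules $eSF$ and $e_0SF$ are isomorphic. The ideal $(\rad S)F$ is nilpotent, and isomorphisms of projective modules lift across nilpotent ideals. We may therefore assume that $S$ is semisimple, hence a product of matrix rings over finite fields.

By Morita equivalence and Theorem \ref{known}(a), $eSF\cong P\otimes_SSF$ for some $S$--module $P$. Applying the augmentation gives $P\cong e_0S$.
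\end{proof}

Part (b) of the next proposition is related to the fact that an element of a Nil group dies under transfers of large index, which was used by Farrell \cite{F}.

\begin{proposition}\label{lift}
Let $a\colon P\to P'$ be a homomorphism of finitely generated free $RF$--modules which is an isomorphism mod $p$.

{\rm(a)} There is an $RF$--isomorphism $v\colon P\to P'$ with $v\equiv a\pmod p$.

{\rm(b)} For each $N\ge1$ there are a subgroup $F'\subset F$ of finite index and an $RF'$--isomorphism $v\colon P\to P'$ with $v\equiv a\pmod{p^N}$.
\end{proposition}

\begin{proof}
Applying $\mathbb F_p\otimes_{RF}-$ shows that $P$ and $P'$ have the same rank. By Theorem \ref{known}(b), the matrix of $a$ mod $p$ is a product of elementary and diagonal matrices. Since $F$ is orderable, the units of $\mathbb F_pF$ are the elements $cg$ with $c\in\mathbb F_p^\times$ and $g\in F$. Each factor therefore lifts to an invertible matrix over $RF$. This proves (a), which is also the case $N=1$ of (b).

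Suppose that $F'$ and $v$ have been found for $N$. Then
\[
v^{-1}a=1+p^NT
\]
for an $RF'$--endomorphism $T$ of $P$. Choose an $RF'$--basis $\{x_l\}$ of $P$ and write $Tx_l=\sum_m t_{lm}x_m$. Only finitely many group elements occur in the entries $t_{ll}$. Since $F'$ is residually finite, it has a normal subgroup $F''$ of finite index which contains none of these elements except possibly $1$.

Let $\{g_s\}$ be coset representatives for $F''$ in $F'$. The elements $g_sx_l$ form a finite $RF''$--basis of $P$. A term $cg$ of $t_{ll}$ contributes to the coefficient of $g_sx_l$ in $T(g_sx_l)$ only if $g_sg\in F''g_s$. By normality this means $g\in F''$, and hence $g=1$. Thus in the new basis all diagonal entries of $T$ lie in $R$.

Order this basis and write $T=T_-+T_0+T_+$, where $T_0$ is diagonal and $T_\pm$ are strictly triangular. Set
\[
w=(1+p^NT_-)(1+p^NT_0)(1+p^NT_+).
\]
The outer factors are unipotent. The middle factor is diagonal with entries in $1+pR\subset R^\times$. So $w$ is an $RF''$--automorphism of $P$, and $w\equiv1+p^NT\pmod{p^{N+1}}$. Therefore $vw\equiv a\pmod{p^{N+1}}$, which completes the induction.
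\end{proof}

\end{document}
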